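\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Inviscid limits of laws and of samples]{On the inviscid limit of statistical solutions when almost every sample diverges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit of the incompressible Navier--Stokes equations on the two-dimensional torus when the force and the law of the initial data are both fixed. For every $\beta<1$ we construct a $C^\beta$ force and a class of smooth random data, including infinite-dimensional Gaussian ensembles, for which almost every sample has a Cantor set of inviscid limit points while the statistical solutions converge. No subsequence is extracted and no scaling hypothesis is made. The limit is a statistical solution of the Euler equations, given by an atomless Markov kernel that does not depend on the initial law. After a smooth change of the force, the statistical solutions of the same Gaussian ensembles have no limit at any positive time. The proof uses a cascade of weak vorticity patterns which adds $2$-adic integers and is stopped by viscosity.
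\end{abstract}
\maketitle

\section{Introduction}

The velocity $u$ of a forced incompressible fluid with viscosity $\nu>0$ obeys the Navier--Stokes equations
\begin{equation}\label{eq:ns}
\partial_tu+\Div(u\otimes u)+\nabla p=\nu\Delta u+F+f,\qquad \Div u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
We pose them on $[0,1]\times\T^2$ and write $u^\nu$ for the solution. The force has a smooth part $F$ and a H\"older continuous part $f$, and neither depends on $\nu$. Setting $\nu=0$ gives the Euler equations.

If the vorticity stays bounded, $u^\nu$ converges as $\nu\to0$ to the unique Euler solution \cite{Yud,Che}. Just beyond this class uniqueness fails. This was shown by Vishik \cite{Vis} with a force, and recently by Choi \cite{Choi} and by Hou, Qin, Song and Zhang \cite{HQSZ} without one. There is then no reason to expect that $u^\nu$ converges.

Statistical solutions \cite{FMRT,FLM} are meant to remedy this. One draws $u_0$ from a probability measure $\mu_0$ and follows the law of the flow. The hope is that the laws converge even when the samples do not. Computations show exactly this behavior \cite{LMP,GRS}, and uniqueness of the statistical inviscid limit is conjectured in \cite{GRS}. On the rigorous side, Fjordholm, Mishra and Weber \cite{FMW} proved that, under a scaling hypothesis on structure functions, a subsequence of the laws converges to a statistical solution of the Euler equations. Their theorem does not say whether the limit is unique, or whether passing to laws gains anything over the samples. To our knowledge, no example of such a gain has been established for the Navier--Stokes equations.

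\emph{Our main goal is to prove that the conjectured behavior occurs.} For each $\beta<1$ we construct one force $f\in C([0,1];C^\beta)$. We consider smooth data subject to finitely many polynomial constraints, and assume only that a certain $\R^2$-valued observable $c(u_0)$ has a density under $\mu_0$. Then, for almost every $u_0$, the family $u^\nu$ accumulates at a Cantor set of Euler solutions. Nevertheless
\[
\operatorname{Law}(u^\nu)\longrightarrow\int\Pi_{u_0}\,d\mu_0(u_0)\qquad\text{as }\nu\to0,
\]
where $\Pi_{u_0}$ is an atomless measure on Euler solutions with datum $u_0$, the same for all such $\mu_0$. The limit is thus not obtained by pushing $\mu_0$ forward under any solution operator.

\emph{Our second goal is to show that random data do not always produce a limit.} If $c(u_0)$ almost surely equals a typical constant, the laws diverge. The same Gaussian ensembles fall under either case, depending on the smooth force $F$. The precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:gauss}.

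The mechanism is the following. In a sequence of time steps accumulating at $t=0$, the force writes weak oscillating vorticity patterns of increasing size. Each pattern is briefly squeezed against its predecessor, which displaces it by a quantized amount. The smooth flow issued from $u_0$ adds a further displacement proportional to $c(u_0)$. The cascade therefore computes a sum of integers depending on $c(u_0)$. Viscosity erases the earliest patterns, so the number of terms grows as $\nu\to0$. For typical $c$ the sum does not converge, but it becomes equidistributed.

Section~\ref{sec:stat} introduces the ensembles and Section~\ref{sec:force} the force. The limit is analyzed in Section~\ref{sec:limit} and discussed in Section~\ref{sec:disc}. The appendices contain a uniqueness proof and some standard estimates.

\section{Statistical solutions}\label{sec:stat}

\subsection{Notation}
We identify $\T^2$ with $[-\pi,\pi)^2$. Velocities and forces are divergence free with zero mean, $\mathbb P$ is the Leray projector, and $x^\perp=(-x_2,x_1)$. We write $\K=\nabla^\perp\Delta^{-1}$, and $\K_0$ for convolution on $\R^2$ with $x^\perp/(2\pi|x|^2)$. Near the origin the two kernels differ by a bounded function. On $\R$, $H$ is the Hilbert transform ($H\cos=\sin$), $P_h$ is the Poisson kernel, and $G_v$ is the centered Gaussian density of variance $v$.

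The $2$-adic integers $\Z_2$ form a Cantor set in which $z_i\to z$ if and only if, for each $N$, eventually $z_i\equiv z \bmod 2^N$. Their Haar measure is uniform modulo every $2^N$.

\subsection{Definitions}
Let $\mu_0$ be a Borel probability measure on smooth data. The \emph{statistical solution} $\boldsymbol\mu^\nu$ is the law of $u^\nu$ on $\mathcal C=C([0,1]\times\T^2;\R^2)$. Its time marginals $\mu^\nu_t$ solve the Liouville equation of Foia\c{s} and Prodi \cite{FMRT}. Likewise, a measure carried by weak Euler solutions is a statistical solution of the Euler equations.

\begin{definition}
Fix an integer $K\ge3$ and a smooth force $F$. Let $U$ be the smooth Euler solution with datum $u_0$ and force $F$ alone. The class $\X$ consists of the smooth $u_0$ for which $|U(0,t)|+|\nabla U(0,t)|=O(t^K)$ as $t\to0$. For such data, set
\[
c=c(u_0)=\lim_{t\to0}t^{-K}U(0,t)\in\R^2 .
\]
\end{definition}

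The class $\X$ is cut out by finitely many polynomial equations, namely the vanishing of $\partial_t^jU$ and $\partial_t^j\nabla U$ at $(0,0)$ for $j<K$. It can contain the infinite-dimensional linear space
\[
\X_{\rm sym}=\{u_0\in C^\infty:\ u_0(x^\perp)=u_0(x)^\perp,\ \curl u_0(0)=0\}.
\]

\begin{lemma}\label{lem:ex}
There is a smooth $F$ for which $\X_{\rm sym}\subset\X$ and $c:\X_{\rm sym}\to\R^2$ is linear and onto. For each $c_0\in\R^2$ there is a smooth $F$ for which $\X_{\rm sym}\subset\X$ and $c\equiv c_0$ on $\X_{\rm sym}$.
\end{lemma}
\begin{proof}
Let $U^0$ be the unforced solution with datum in $\X_{\rm sym}$. By symmetry, $U^0(0,t)=0$ and $\nabla U^0(0,t)$ is antisymmetric. The vorticity at the origin is conserved, so $\nabla U^0(0,t)=0$. For the second claim take $F=Kt^{K-1}V$ with $V(0)=c_0$.

For the first, take $F=K(K-1)t^{K-2}V$ with $V=0$ near the origin. Then, in $C^1$,
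\[
U-U^0=Kt^{K-1}V-t^K\,\mathbb P\Div(u_0\otimes V+V\otimes u_0)+O(t^{K+1}).
\]
Hence $\xi\cdot c=2\int u_0\cdot S_\xi V\,dx$, where $S_\xi(x)$ is the Hessian at $-x$ of the $\xi$-derivative of the Green function. Fix a small $x_0\neq0$, so that $S_\xi(x_0)\ne0$ for all unit vectors $\xi$. Take $V=\nabla^\perp[\psi((x-x_0)/d)]$ with $0\neq\psi\in C_c^\infty$. Elements of $\X_{\rm sym}$ are arbitrary near $x_0$, so $\xi\cdot c\equiv0$ forces $\curl(S_\xi V)=0$. If this happened for arbitrarily small $d$, we would get $\curl(S_\xi(x_0)\nabla^\perp\psi)=0$ for some unit $\xi$. Taking Fourier transforms shows that this is impossible.
\end{proof}

\section{Construction of the force}\label{sec:force}

\subsection{Parameters}
Let $K$ be large, $a=1/(K+1)$ and $\delta=a^2$. Put $\la_n=\exp((1+\delta)^n)$, so that $\la_{n+1}=\la_n^{1+\delta}$, and
\begin{gather*}
R_n=\la_n^{-1},\quad k_n=\la_n^{1+6a},\quad \tau_n=\la_n^{-5a},\quad \tau_n'=\la_n^{-10a},\quad q_n=2^n,\quad \eta_n=q_n^{-4},\\
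M_n^2=k_{n+1}R_n/\eta_{n+1},\qquad \theta_n=(2^{n^2}/k_n)^a,\qquad \sigma_n=\theta_n^K,\\
A_n=2/(k_{n-1}\tau_{n-1}),\qquad \Omega_n=A_n/R_{n+1},\qquad m_n=A_nR_n,\qquad \rho_n=m_n/\sigma_{n+1}.
\end{gather*}
Constants $C$ may depend on $K$, $F$, $u_0$ and Lebesgue exponents, but not on $\nu$ or on the level $n$. Constants $C_0$ are absolute. At level $n$ we use two kinds of slack:
\[
X\preceq Y\ \text{ means }\ X\le e^{Cn^2}Y,\qquad X\lesssim Y\ \text{ means }\ X\le\la_n^{C_0\delta}Y,
\]
and $\approx$ means $\lesssim$ in both directions. All estimates are asserted for large $n$ and small $\nu$. We fix $K$ so large that $C_0\delta\ll a$ for the finitely many $C_0$ that occur.

Each parameter is a fixed power of $\la_n$ up to a factor $e^{O(n^2)}$. Thus $\log\la_n\preceq1$, and a sum over $j\ge n$ of negative powers is $\preceq$ its first term. We have
\[
M_n\approx\la_n^{3a},\quad \theta_n\approx\Omega_n\approx\la_n^{-a},\quad \sigma_n\approx\la_n^{-1-5a},\quad m_n\approx\la_n^{-2-a},\quad\rho_n\approx\la_n^{-1+4a},
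\]
and the sharper relations
\begin{gather}
k_n\theta_n\sigma_n=2^{n^2},\qquad k_n\tau_n\Omega_{n+1}R_{n+2}=2,\qquad
\max\Big(\frac{\sigma_{n+1}}{\sigma_n},\frac{m_{n+1}}{m_n}\Big)\le\la_n^{-\delta},\label{eq:par}\\
M_n^2\tau_n\Omega_n=\frac2{\eta_{n+1}}\,\frac{m_n/k_n}{m_{n+1}/k_{n+1}}.\label{eq:sharp}
\end{gather}

Fix $n_0$ large. For $n\ge n_0$, \emph{step $n$} is the interval $I_n=[t_{n+1},t_n]$, where $t_n\downarrow0$ and $t_{n_0}<1$. Steps with larger $n$ come earlier. Step $n$ consists of four consecutive phases: a \emph{pulse} of length $\tau_n'$, the \emph{exposure} of length $\tau_n$, a second pulse of length $\tau_n'$, and the \emph{wait} of length $\theta_n$. We have $t_n\le2\theta_n$, and the wait begins before time $2\theta_{n+1}$. The number
\[
\gamma_n=k_n\int_{t_n-\theta_n}^{t_n}t^K\,dt
\]
is comparable to $2^{n^2}$.

\subsection{The stirring flow}
Choose coordinate unit vectors $e_n$ with $e_{n-1}=e_n^\perp$. Write $x^n=x\cdot e_n$ and $\partial_n=e_n\cdot\nabla$. Note that $x^{n+1}=-x^{n-1}$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
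\[
b_n=-\nabla^\perp\Big[x^nx^{n-1}\chi\Big(\frac{\log(|x|/\rho_n)}{\delta\log\la_n}\Big)\Big].
\]
In the \emph{linear zone} $|x|\le\rho_n$ we have $b_n=x^ne_n-x^{n-1}e_{n-1}$, and $b_n=0$ for $|x|\ge\la_n^\delta\rho_n$. Because the cutoff is logarithmic,
\[
|\nabla b_n|\le1+\frac C{\log\la_n},\qquad |\nabla^jb_n|\le\frac{C|x|^{1-j}}{\log\la_n}\mathbf 1_{\{|x|\ge\rho_n\}}\quad(j=2,3).
\]
On $I_n$, let $\log M(t)$ rise smoothly from $0$ to $\log M_n$ in the first pulse, stay constant in the exposure, decrease to $0$ in the second pulse, and vanish in the wait. In each pulse we use a fixed rescaled profile. Set $\bar u=(\log M)'\,b_n$ and $\bar\omega=\curl\bar u$.

The flow $\Psi_t$ of $\bar u$ is the identity during the waits. For $|y|\le\rho_n/M_n$ it is the linear map $\Psi_ty=M(t)y^ne_n+M(t)^{-1}y^{n-1}e_{n-1}$. By Gronwall's inequality and the bounds on $b_n$,
\begin{equation}\label{eq:base}
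|\nabla\Psi_t^{\pm1}|\le CM(t),\qquad|\nabla^2\Psi_t^{\pm1}|\le \frac{CM(t)^2}{\rho_n},\qquad\int_{I_n}\big\||x|\nabla\bar\omega\big\|_\infty\,dt\le C .
\end{equation}
Also $\int_{I_n}M(t)\,dt\le2\theta_n$.

\subsection{The patterns}
Consider the $q_n$-periodic staircase with zero mean,
\[
s_n(x)=(\lfloor x\rfloor\bmod q_n)-\tfrac12(q_n-1).
\]
Let $\Phi_n$ be the periodic function of zero mean with $H\Phi_n'(x)=(P_{\eta_n}*s_n)(-x)$. It is smooth, and each of its derivatives is $\preceq1$. Let $\kappa_n$ be a smooth probability density on $\R$ with $\kappa_n\preceq R_{n+1}^{-1}$ and $|\kappa_n'|\le\la_n^C$, supported on the comb
\[
\{r\in[2R_{n+1},3R_{n+1}]:\ \dist(k_{n+1}r,\,q_{n+1}\Z)\le\eta_{n+1}\}.
\]
Fix $\chi_1\in C_c^\infty((\frac12,5))$ equal to $1$ on $[1,4]$. \emph{Pattern $n$} is
\[
\omega_n^0=\partial_{n-1}\psi_n,\qquad \psi_n(y)=\frac{A_n}{k_n}\,\kappa_n(y^n)\,\chi_1(y^{n-1}/R_n)\,\Phi_n(k_ny^{n-1}).
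\]
It is supported in $Q_n=\{y^n\in\operatorname{supp}\kappa_n,\ R_n/2\le y^{n-1}\le5R_n\}$, and
\begin{equation}\label{eq:pat}
\|\omega^0_n\|_\infty+k_n\|\psi_n\|_\infty\preceq\Omega_n,\qquad\|\omega_n^0\|_1+k_n\|\psi_n\|_1\preceq m_n .
\end{equation}
Let $\varphi_n$ be a rescaled probability density supported in the first $\tau_n'$ units of time of the exposure. On $I_n$ define
\[
g=\varphi_n(t)\,\omega_n^0\circ\Psi_t^{-1},\qquad f=\partial_t\bar u+\mathbb P(\bar u\cdot\nabla\bar u)+\K g,
\]
and let $f=0$ for $t=0$ and for $t\ge t_{n_0}$.

The force is smooth for $t>0$. On $I_n$ we have $|\curl f|\lesssim\la_n^{20a}$, with support in a ball of radius $\lesssim\la_n^{-1+4a}$. Hence $\|\curl f(t)\|_p\to0$ as $t\to0$ for $p=1/(20a)$, and so $f\in C([0,1];C^{1-40a})$.

In particular $\curl u^\nu$ is bounded in $L^\infty_tL^4_x$ uniformly in $\nu$. The family $u^\nu$ is therefore precompact in $\mathcal C$, and its limit points are weak Euler solutions.

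\section{Vanishing viscosity limit}\label{sec:limit}

Until Section~\ref{sec:pass} we fix $u_0\in\X$ and write $u=u^\nu$. By Taylor's formula,
\begin{equation}\label{eq:U}
U=t^Kc+O(t^{K+1}+t^K|x|+|x|^2),\qquad|\nabla U|\le C(t^K+|x|).
\end{equation}
On the ball $|x|\le\la_n^\delta\rho_n$ this gives $|U|\le C\sigma_n$ throughout $I_n$, and $|U|\le C\sigma_{n+1}$ before the wait.

\subsection{A priori estimates}
Write $u=\bar u+U+w$, $\omega=\curl w$, $\omega_U=\curl U$ and $\Theta=\bar\omega+\omega_U$. Then
\begin{equation}\label{eq:vort}
\LL\omega=g+\nu\Delta\Theta-U\cdot\nabla\bar\omega-\bar u\cdot\nabla\omega_U,\qquad
\LL\alpha:=(\partial_t+u\cdot\nabla-\nu\Delta)\alpha+\K\alpha\cdot\nabla\Theta .
\end{equation}
Hardy's inequality (Lemma~\ref{lem:aux}) and the last bound in \eqref{eq:base} give, for $1<p<2$,
\begin{equation}\label{eq:hardy}
\sup_{I_n}\|\alpha\|_p\le C\Big(\|\alpha(t_{n+1})\|_p+\int_{I_n}\|\LL\alpha\|_p\,dt\Big).
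\end{equation}
So each step costs only a constant factor, although it stretches the fluid by $M_n$.

Let $J$ be the least index with $\la_J\ge\nu^{-2}$; then $J=O(\log\log\frac1\nu)$. On $[0,t_J]$ we have $\|\curl f\|_2\le\la_J^{-1/2}\le\nu$. The enstrophy estimate for $u-U$ then gives $\|\omega(t_J)\|_2\le C\nu$. For $t\ge t_J$ we split $\omega=\sum_{j<J}\omega_j+\omega_\sharp+\omega_\flat$, where
\begin{gather*}
(\partial_t+u\cdot\nabla-\nu\Delta)\omega_j=g\mathbf 1_{I_j},\qquad \LL\omega_\flat=\nu\Delta\Theta,\\
\LL\omega_\sharp=-\textstyle\sum_j\K\omega_j\cdot\nabla\Theta-U\cdot\nabla\bar\omega-\bar u\cdot\nabla\omega_U .
\end{gather*}
At time $t_J$ we take $\omega_\flat=\omega$, and the other parts vanish. Each $\omega_j$ inherits the $L^1$ and $L^\infty$ bounds of $\omega_j^0$. Call a level $n$ \emph{tracked} if $\la_n\le\nu^{-1/2}$.

\begin{lemma}\label{lem:apriori}
For tracked $n$ and $1<p<2$ we have, on $I_n$,
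\begin{gather}
\|\omega_\sharp\|_p\preceq\sigma_{n+1}(\la_n^\delta\rho_n)^{2/p-1},\label{eq:osharp}\\
\|\omega_\sharp+\omega_\flat\|_2+\|\K(\omega_\sharp+\omega_\flat)\|_\infty\le\la_n^{\delta/8}\sigma_{n+1}+\nu^{(1-\delta)/2}\theta_{n+1}^{-1/2}.\label{eq:rest}
\end{gather}
Moreover $\|\omega_\flat\|_p\le\nu^{1-\delta/4}$ if $p$ is close to $1$.
\end{lemma}
\begin{proof}
In a step $j<J$, Lemma~\ref{lem:aux} and \eqref{eq:base} bound the first source term of $\omega_\sharp$ in $L^1_tL^p_x$ by $e^{Cj^2}m_j\rho_j^{2/p-2}=e^{Cj^2}\sigma_{j+1}\rho_j^{2/p-1}$. The other two are at most $C\sigma_{j+1}(\la_j^\delta\rho_j)^{2/p-1}$, by \eqref{eq:U}. Iterating \eqref{eq:hardy} gives \eqref{eq:osharp}.

Next, $\int_{I_j}\|\nu\Delta\Theta\|_p\,dt\le C\nu\rho_j^{2/p-2}$ and $\rho_j\ge\nu^2$. The accumulated constant $C^J$ is a power of $\log\frac1\nu$. This proves the last claim.

During the wait of step $n+1$ the stirring is off, and $\K\omega_\flat\cdot\nabla\omega_U$ and $\nu\Delta\omega_U$ are $O(\nu^{1-\delta/4})$ in $L^2$. Nash's estimate (Lemma~\ref{lem:aux}) gives $\|\omega_\flat(t_{n+1})\|_2\le C(\nu\theta_{n+1})^{-1/2}\nu^{1-\delta/4}$. Since $\nu/\rho_n\le\nu^{1/2}$, \eqref{eq:hardy} propagates this bound over $I_n$ in $L^p$ for every $p<2$.

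Finally, $\omega_\sharp+\omega_\flat$ is bounded in $L^4$, because $\curl u$, $\Theta$ and $\sum_j\omega_j$ are. Interpolating between $L^4$ and $L^p$, with $p$ close to $2$, gives \eqref{eq:rest}.
\end{proof}

\subsection{Motion of the patterns}
Let $B$ be an auxiliary planar Brownian motion. A \emph{parcel} of pattern $j$ is born at a time $s\in\operatorname{supp}\varphi_j$ with a label $y\in Q_j$. It follows
\[
dX=u\,dt+\sqrt{2\nu}\,dB,\qquad X_s=\Psi_sy,
\]
and carries the weight $\omega_j^0(y)\varphi_j(s)\,dy\,ds$. For each $s$ and $B$ the map $y\mapsto X_t$ preserves area, and $\omega_j(t)$ is the expected push-forward of the weights. We call $Y_t=\Psi_t^{-1}X_t$ the \emph{material position}.

A path $B$ is \emph{good} if $|B_t-B_s|\le\log(\frac1\nu)(|t-s|+\nu)^{1/2}$ for all $s,t\in[0,1]$. The other paths have probability at most $\nu$. Let $w_0$ be $\K_0$ applied to the good parcels of the tracked patterns, and put $w_1=w-w_0$.

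By Lemma~\ref{lem:BS}(a), pattern $j$ induces a velocity $\preceq\Omega_jR_j\approx\la_j^{-1-a}$. So the untracked patterns contribute at most $\nu^{1/2}$ to $w_1$, and the bad paths at most $C\nu$. The difference of the kernels of $\K$ and $\K_0$ contributes $\preceq m_n$. With \eqref{eq:rest} and \eqref{eq:par}, this yields on a tracked step $I_n$
\begin{equation}\label{eq:w1}
\|w_0\|_\infty\preceq\Omega_nR_n,\qquad\theta_n\|w_1\|_\infty\le\la_n^{-3\delta/4}k_n^{-1}+\nu^{1/2-\delta}.
\end{equation}

\begin{lemma}\label{lem:drift}
For tracked $n$ there is $D_n\ge k_n^{-1}$ with
\[
D_n\le e^{Cn^2}k_n^{-1}+\nu^{1/2-a/4-C_0\delta}
\]
such that the following holds. Up to time $t_n$, every good parcel of a tracked pattern stays in the linear zones and satisfies $|Y_t-y|\le D_n$. During exposure $n$, its position $X_t$ moves by at most $D_n/M_n$.
\end{lemma}
\begin{proof}
In the linear zone, $dY=\Psi_t^{-1}\big((U+w)\,dt+\sqrt{2\nu}\,dB\big)$. Here $\Psi_t^{-1}$ is a diagonal matrix of norm $M(t)$ with piecewise monotone entries. After an integration by parts, the Brownian term contributes at most $C\sqrt\nu\log(\frac1\nu)M_j\sqrt{\tau_j}$ in step $j$, and $M_j\sqrt{\tau_j}\approx\la_j^{a/2}\le\nu^{-a/4}$. Set
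\[
D(t)=\nu^{1/2-a/4-C_0\delta}+\int^t M(t')\sup_{\text{linear zone}}|U+w|\,dt',
\]
where the integral starts with the first tracked step. As long as the parcels stay in the linear zones, $|Y_t-y|\le D(t)$, and they move by at most $D(t)/M_j$ in exposure $j$.

In step $j$, the fields $U$ and $w_1$ add at most $e^{Cj^2}k_j^{-1}+2\nu^{1/2-\delta}$ to $D$. In the pulses, $w_0$ adds $\lesssim M_j\tau_j'\la_j^{-1-a}\approx\la_j^{-2a}k_j^{-1}$. In the wait, \eqref{eq:pat} and Lemma~\ref{lem:BS}(c,d) give
\begin{equation}\label{eq:wait}
\|w_0\|_\infty\preceq\Omega_j(k_j^{-1}+D).
\end{equation}
In the exposure, the same two estimates bound the field of pattern $j$ by $e^{Cj^2}\Omega_j(k_j^{-1}+D)/M_j$. The older patterns then lie in the strip $|x^{j-1}|\le(6R_{j+2}+D)/M_j$. By Lemma~\ref{lem:BS}(b) their field is $\preceq\Omega_{j+1}(R_{j+2}+D)/M_j$.

Since $\tau_j\Omega_{j+1}R_{j+2}=2/k_j$ and $\sum_je^{Cj^2}\Omega_j<\infty$, Gronwall's inequality gives the stated bound for $D_n=k_n^{-1}+D(t_n)$. It implies $6R_j+D_j\lesssim\la_j^{-1+a/2}\ll\rho_j/M_j$, so the parcels never leave the linear zones.
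\end{proof}

The effect of viscosity on pattern $n$ is measured by
\[
v_n=2\nu k_n^2M_n^2\tau_n\approx\nu\la_n^{2+13a},\qquad \la_n^\delta\le v_{n+1}/v_n\le\la_n^{3\delta}.
\]
Call $n$ \emph{resolved} if $v_n\le\la_n^{4\delta}$. In that case $n+1$ is tracked, and
\begin{equation}\label{eq:res}
D_n\lesssim k_n^{-1},\qquad k_n\nu^{1/2-\delta}\lesssim\la_n^{-a/2}.
\end{equation}
Let $V_n(y)$ be $k_nM_n\tau_n$ times the $e_{n-1}$-component, at the point $\Psi_ty$, of the field of the good parcels of pattern $n+1$ at the start of exposure $n$. Writing $d\mathfrak m$ for their weights,
\begin{equation}\label{eq:V}
V_n(y)=\frac{k_n\tau_n}{2\pi}\int\frac{y^n-Y^n}{(y^n-Y^n)^2+M_n^{-4}(y^{n-1}-Y^{n-1})^2}\,d\mathfrak m .
\end{equation}

\begin{lemma}\label{lem:shift}
Let $n$ be resolved. Then $|V_n|\preceq1$ and $|\partial_{n-1}V_n|\preceq R_n^{-1}$ on $Q_n$. If $y\in Q_n$, $t$ is in exposure $n$, and $|x-\Psi_ty|\le D_n/M_n$, then
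\begin{equation}\label{eq:frozen}
k_nM_n\tau_n\,w_0(x,t)\cdot e_{n-1}=V_n(y)+O(\la_n^{-a}).
\end{equation}
At time $t_n$, and at the start of exposure $n-1$, a good parcel of pattern $n$ with label $y$ satisfies
\begin{equation}\label{eq:shift}
k_n(Y-y)=\big(V_n(y)+\sqrt{v_n}\,\mathsf G\big)e_{n-1}+\gamma_nc+O(\la_n^{-3\delta/4}).
\end{equation}
Here $\mathsf G$ is the normalized increment of $B\cdot e_{n-1}$ over exposure $n$, a standard normal variable.
\end{lemma}
\begin{proof}
We drop the index $n$ from the parameters. The strip bound in the previous proof holds everywhere in space, and with \eqref{eq:par} it gives $|V_n|\preceq1$. The field in question is harmonic within distance $R/(4M)$ of $\Psi_tQ_n$. The interior gradient estimate gives the bound on $\partial_{n-1}V_n$.

During the exposure all good parcels move by $\lesssim1/(kM)$. By Lemma~\ref{lem:BS}(d), we may freeze them at their initial positions and replace $x$ by $\Psi_ty$. This changes $w_0$ by $\lesssim\Omega/(kM)$. By Lemma~\ref{lem:BS}(c), the undisplaced pattern $n$ induces a field of the same size. Both contribute $\lesssim\tau\Omega\approx\la^{-6a}$ to \eqref{eq:frozen}.

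The patterns $j\ge n+2$ have $|Y^n|\le R_{n+1}$, while $y^n\ge2R_{n+1}$. There the kernel in \eqref{eq:V} has gradient at most $CR_{n+1}^{-2}$. Move their parcels back to their labels and integrate by parts using $\omega_j^0=\partial_{j-1}\psi_j$. Their contribution is then $\lesssim k\tau\,m\,k^{-1}R^{-2}\approx\la^{-6a}$. This proves \eqref{eq:frozen}.

We now integrate $dY$. The main terms in \eqref{eq:shift} come from \eqref{eq:frozen}, from the Brownian motion in the exposure, and from the term $t^Kc$ of \eqref{eq:U} in the wait. In units of $1/k$, the other terms are as follows.
\begin{itemize}
\item The field $w_1$ gives $O(\la^{-3\delta/4})$, by \eqref{eq:w1} and \eqref{eq:res}.
\item The field $w_0$ gives $\lesssim\la^{-2a}$ in the pulses and, by \eqref{eq:wait}, in the wait.
\item Motion along $e_n$ in the exposure gives $\lesssim M^{-2}$, and the delay in birth gives $\lesssim\tau'/\tau$.
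\item The rest of $U$ gives $\lesssim kM\tau\sigma+k\theta(\theta\sigma+R^2)\lesssim\la^{-a}$.
\item The rest of $B$ gives $\lesssim k\nu^{1/2-\delta}(M\sqrt{\tau'}+1)\lesssim\la^{-a/2}$.
\end{itemize}
The first pulse of step $n-1$ adds $\lesssim\la^{-2a}$, by the same bounds.
\end{proof}

\subsection{A recursion for the displacements}
Set $\zeta_n=\gamma_n\,c\cdot e_{n-1}$.

\begin{proposition}\label{prop:rec}
If $n$ is resolved and $y\in Q_{n-1}$, then
\begin{multline}\label{eq:rec}
V_{n-1}(y)=\int(G_{v_n}*P_{\eta_n+h}*s_n)\big(V_n(re_n+y^{n-1}e_{n-1})+\zeta_n-k_ny^{n-1}\big)\,\kappa_n(r)\,dr\\+O(\la_n^{-\delta/2}),
\end{multline}
where $h=k_n|y^{n-2}+r|/M_{n-1}^2\in[\eta_n/3,6\eta_n]$. Moreover $\dist(k_ny^{n-1},q_n\Z)\le\eta_n$.
\end{proposition}
\begin{proof}
The last claim is the definition of the comb. Write the label of a parcel of pattern $n$ as $y_0=re_n+(s'/k_n)e_{n-1}$. Since $k_{n-1}\tau_{n-1}A_n=2$, formula \eqref{eq:V} shows that $V_{n-1}(y)$ is the integral, over $\kappa_n(r)\,dr$, birth times and good paths, of
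\[
\frac1\pi\int\frac{s}{s^2+\tilde h^2}\;\frac{d}{ds'}\Big[\chi_1\Big(\frac{s'}{k_nR_n}\Big)\Phi_n(s')\Big]ds' .
\]
Here $s=k_n(y^{n-1}-Y^{n-1})$ and $\tilde h=k_n|y^{n-2}-Y^{n-2}|/M_{n-1}^2$. By \eqref{eq:shift} and \eqref{eq:res},
\[
s=s_0-V_n(y_0)+O(\la_n^{-3\delta/4}),\qquad s_0=k_ny^{n-1}-s'-\zeta_n-\sqrt{v_n}\,\mathsf G,
\]
and $|\tilde h-h|\lesssim\la_n^{-6a}$. Because $|V_n|\preceq1$ and $h\ge\eta_n/3$, the gradient of the kernel is $\preceq(1+s_0^2)^{-1}$ at all points involved. Dropping the errors in $s$ and $\tilde h$ therefore costs $\preceq\la_n^{-3\delta/4}$.

Next we replace $V_n(y_0)$ by $V_n(re_n+y^{n-1}e_{n-1})$. The two differ by $\lesssim(1+|s_0|)/(k_nR_n)$, so this costs $\lesssim\la_n^{-6a}$. Removing the cutoff $\chi_1$ has the same cost, by one integration by parts, since $y^{n-1}\in[2R_n,3R_n]$.

What remains is the conjugate Poisson integral
\[
\frac1\pi\int\frac{x-s'}{(x-s')^2+h^2}\,\Phi_n'(s')\,ds'=(P_h*H\Phi_n')(x)=(P_{\eta_n+h}*s_n)(-x),
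\]
at $x=k_ny^{n-1}-V_n-\zeta_n-\sqrt{v_n}\,\mathsf G$. Averaging over $B$ produces $G_{v_n}$, with an error $O(q_n\nu)$ from the bad paths.
\end{proof}

The function $s_n$ is constant between integers. Hence, for $h\le7\eta_n$ and $d=\dist(x,\Z)$,
\begin{equation}\label{eq:plateau}
|P_h*s_n(x)-s_n(x)|\le Cq_n\min(1,\eta_n/d),\qquad|(P_h*s_n)'(x)|\le Cq_n\eta_n/d^2 .
\end{equation}
Define $\ell=\ell(\nu)$ by requiring that $\ell+2$ be the least $n\ge n_0$ with $v_n\ge q_n^3$. Then $\ell\to\infty$ as $\nu\to0$, all large $n\le\ell+2$ are resolved, and $v_n\le\la_n^{-\delta/2}$ for large $n\le\ell$. Put
\[
d_n=\lfloor\zeta_n+\tfrac12\rfloor,\qquad \bar x_\nu=(G_{v_{\ell+1}}*s_{\ell+1})(\zeta_{\ell+1}),\qquad z_\nu=\lfloor\bar x_\nu+\zeta_\ell\rfloor+\sum_{j=n_0}^{\ell-1}d_j .
\]
These depend on $u_0$ only through $c$. So do the conditions defining
\begin{align*}
\mathcal A_\nu&=\{c:\ \dist(\zeta_{\ell+1},\Z)\ge q_{\ell+1}^{-1},\ \dist(\bar x_\nu+\zeta_\ell,\Z)\ge q_\ell^{-1}\},\\
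\mathcal G_0&=\{c:\ \dist(\zeta_n+\tfrac12,\Z)\ge q_n^{-1}\text{ for all large }n\}.
\end{align*}
For $z\in\Z_2$ let $x_n(z)=s_{n+1}(z-d_{n_0}-\dots-d_n)$, the argument being read modulo $2^{n+1}$. Then $x_n(z)\in\Z+\frac12$, and
\begin{equation}\label{eq:digits}
x_{n-1}(z)=s_n(x_n(z)+\zeta_n),\qquad x_{\ell-1}(z_\nu)=s_\ell(\bar x_\nu+\zeta_\ell).
\end{equation}

\begin{lemma}\label{lem:digits}
Let $c\in\mathcal G_0$. There is $n_1$, independent of $\nu$, such that if $\nu$ is small and $c\in\mathcal A_\nu$, then
\[
|V_n-x_n(z_\nu)|\le q_n^{-3/2}\quad\text{on }Q_n,\qquad n_1\le n<\ell .
\]
\end{lemma}
\begin{proof}
\emph{Pattern $\ell+2$ is erased.} For $n=\ell+2$, Fourier series give $|G_{v_n}*s_n|\le Cq_ne^{-q_n}$. By \eqref{eq:rec}, $|V_{\ell+1}|\le\eta_{\ell+1}$ on $Q_{\ell+1}$.

\emph{Pattern $\ell+1$ may be partly erased.} Let $n=\ell+1$. By \eqref{eq:rec} and \eqref{eq:plateau},
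\[
|V_\ell-\bar x_\nu|\le Cq_n\,\mathbb E\min\Big(1,\frac{\eta_n}{\dist(\zeta_n+\sqrt{v_n}\,\mathsf G,\Z)}\Big)+C\la_n^{-\delta/2}.
\]
Since $\dist(\zeta_n,\Z)\ge q_n^{-1}$, the distance in the denominator is below $d$ with probability at most $Cq_nd$, whatever the value of $v_n$. Hence $|V_\ell-\bar x_\nu|\le Cnq_n^{-2}\le q_\ell^{-3/2}$.

\emph{The other patterns are intact.} For $n\le\ell$, omitting $G_{v_n}$ from \eqref{eq:rec} costs $\preceq\la_n^{-\delta/4}$. Suppose that $|V_n-x|\le q_n^{-3/2}$ on $Q_n$ and $\dist(x+\zeta_n,\Z)\ge q_n^{-1}$. Then \eqref{eq:plateau} gives
\[
|V_{n-1}-s_n(x+\zeta_n)|\le Cq_n^{-2}\le q_{n-1}^{-3/2}.
\]
We conclude by downward induction, using \eqref{eq:digits}.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $c$ have any probability density on $\R^2$. As $\nu\to0$, the probability of $\mathcal A_\nu$ tends to $1$, and $z_\nu$ converges in law to Haar measure on $\Z_2$. Moreover, there is a Borel set $\mathcal G\subset\mathcal G_0$ of full Lebesgue measure with the following property. For each $c\in\mathcal G$ and $z\in\Z_2$, there is a subsequence of $\nu=1,\frac12,\frac13,\dots$ along which $c\in\mathcal A_\nu$ and $z_\nu\to z$.
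\end{lemma}
\begin{proof}
By approximation in $L^1$, we may assume that the density is in $C^1_c$. The numbers $\zeta_{\ell+1}$ and $\bar x_\nu$ depend only on $c\cdot e_\ell$, while $\zeta_\ell=\gamma_\ell r$ with $r=c\cdot e_{\ell-1}$. By Fubini's theorem, $\mathcal A_\nu$ fails with probability $O(q_\ell^{-1})$. The same count and the Borel--Cantelli lemma show that $\mathcal G_0$ has full measure.

Let $\mathsf e$ be a nontrivial character of $\Z/2^N\Z$, and fix $c\cdot e_\ell$. As a function of $r$, $\mathsf e(z_\nu)$ is the product of two factors. The first is $\mathsf e(\lfloor\bar x_\nu+\gamma_\ell r\rfloor)$, which has a primitive bounded by $2^N/\gamma_\ell$. The second is a unimodular step function with $O(\gamma_{\ell-2})$ jumps on the support of the density. Integration by parts gives $\mathbb E\,\mathsf e(z_\nu)=O(2^N\gamma_{\ell-2}/\gamma_\ell)\to0$.

Finally, fix $N$, a residue $i$ and an integer $l_0$. Consider the set of $c$ for which no $\nu=1/l$ with $l\ge l_0$ satisfies both $c\in\mathcal A_\nu$ and $z_\nu\equiv i\bmod2^N$. This set is null, since otherwise a density supported on it would contradict the first part. We obtain $\mathcal G$ by removing these countably many sets from $\mathcal G_0$.
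\end{proof}

\subsection{Passage to the limit $\nu\to0$}\label{sec:pass}
A sequence $\nu_i\to0$ is a \emph{$z$-sequence} if $c\in\mathcal A_{\nu_i}$ for all $i$ and $z_{\nu_i}\to z$. The following result, proved in Appendix~\ref{app:uniq}, says that the limit flow is determined by $z$.

\begin{proposition}\label{prop:uniq}
Let $u_0\in\X$, $c(u_0)\in\mathcal G$ and $z\in\Z_2$. Then $u^\nu$ converges in $\mathcal C$ along every $z$-sequence, always to the same Euler solution $u^z$. Its vorticity is bounded on $[t,1]\times\T^2$ for each $t>0$.
\end{proposition}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $0<\beta<1$. There are an integer $K$, a force $f\in C([0,1];C^\beta(\T^2))$ that is smooth for $t>0$, and a Borel set $\mathcal G\subset\R^2$ of full measure, such that the following holds for every smooth $F$.
\begin{enumerate}
\item[(i)] \emph{Samples diverge.} For each $u_0\in\X$ with $c(u_0)\in\mathcal G$, there is a continuous map $z\mapsto u^z$ from $\Z_2$ to $\mathcal C$. Its values are weak Euler solutions with datum $u_0$ and force $F+f$, pairwise different at every $t>0$. Each of them is a limit point of $u^\nu$ as $\nu\to0$.
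\item[(ii)] \emph{Laws converge.} Let $\Pi_{u_0}$ be the image of Haar measure under $z\mapsto u^z$. If $\mu_0$ is any probability measure on $\X$ under which $c$ has a density, then
\[
\boldsymbol\mu^\nu\rightharpoonup\int\Pi_{u_0}\,d\mu_0(u_0)\qquad\text{weakly on }\mathcal C,\text{ as }\nu\to0 .
\]
\item[(iii)] \emph{The hypothesis on $c$ cannot be dropped.} If $c=c_0$ holds $\mu_0$-almost surely for some $c_0\in\mathcal G$, then for each $t\in(0,1]$ the measures $\mu_t^\nu$ have no weak limit as $\nu\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $K$ large, with $40a\le1-\beta$.

(i) By Lemma~\ref{lem:equi}, $z$-sequences exist for every $z$, so Proposition~\ref{prop:uniq} defines $u^z$. Suppose $z_i\to z$. Choose $\nu_i\le1/i$ from a $z_i$-sequence, with $z_{\nu_i}\equiv z_i\bmod2^i$ and $\|u^{\nu_i}-u^{z_i}\|_{\mathcal C}\le1/i$. This is a $z$-sequence, so $u^{z_i}\to u^z$.

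For large $n$ and $y\in Q_n$, \eqref{eq:frozen}, \eqref{eq:w1}, \eqref{eq:U} and Lemma~\ref{lem:digits} give
\[
\Big|k_nM_n\int_{\text{exposure }n}u^z(\Psi_ty,t)\cdot e_{n-1}\,dt-x_n(z)\Big|\le\frac14 .
\]
If $z\ne z'$, then $|x_n(z)-x_n(z')|\ge1$ for large $n$, so $u^z\ne u^{z'}$. Yudovich's theorem \cite{Yud} states that Euler solutions with bounded vorticity and a smooth force are unique, forward and backward in time. It shows that the state $u^z(t)$ at any one time $t>0$ determines the whole path, and hence determines $u_0$ and $z$.

(ii) The map $u_0\mapsto u^z$ is Borel, being a pointwise limit of $u^\nu$ along a subsequence of $(1/l)$ that can be chosen measurably in $c$. For fixed $u_0$ with $c\in\mathcal G$, we claim that
\[
\mathbf 1_{\mathcal A_\nu}(c)\,\|u^\nu-u^{z_\nu}\|_{\mathcal C}\to0 .
\]
Otherwise, compactness of $\Z_2$ would give a $z$-sequence along which this quantity stays away from zero. But along such a sequence both $u^\nu$ and $u^{z_\nu}$ tend to $u^z$.

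Let $\Xi$ be a bounded Lipschitz function on $\mathcal C$. By the claim and Lemma~\ref{lem:equi}, it suffices to find the limit of $\int\Xi(u^{z_\nu})\,d\mu_0$. By uniform continuity in $z$ and dominated convergence, we may replace $z_\nu$ by its residue modulo $2^N$. The error tends to zero as $N\to\infty$, uniformly in $\nu$.

For any bounded Borel $\psi\ge0$, the variable $c$ still has a density under $\psi\mu_0$. Lemma~\ref{lem:equi} therefore gives $\int\psi\,\mathbf 1_{\{z_\nu\equiv i\}}\,d\mu_0\to2^{-N}\int\psi\,d\mu_0$. We apply this to the positive and negative parts of $\Xi(u^i)$, sum over $0\le i<2^N$, and let $N\to\infty$.

(iii) Whether a sequence is a $z$-sequence depends only on $c_0$. Along it, $\mu_t^\nu$ converges to the law of $u^z(t)$. Since $(u_0,z)\mapsto u^z(t)$ is Borel and injective, different $z$ give mutually singular laws.
\end{proof}

Lemma~\ref{lem:ex} turns the theorem into a statement about Gaussian data.

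\begin{corollary}\label{cor:gauss}
For each $\beta<1$ there are two forces in $C([0,1];C^\beta)$, differing by a smooth function, with the following property. Let $\mu_0$ be any Gaussian measure of full support on $\X_{\rm sym}$. For both forces, $u^\nu$ diverges as $\nu\to0$ for $\mu_0$-almost every datum. For the first force, the statistical solutions converge. For the second, they diverge at every positive time.
\end{corollary}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} shows that the passage to laws can turn a divergent inviscid limit into a convergent one. The limit is a probabilistic Euler dynamics in an essential sense: given the exact datum, the flow is still distributed according to the atomless measure $\Pi_{u_0}$. All our solutions are bounded in $L^\infty_tW^{1,4}_x$, so the structure function bound on which the compactness argument of \cite{FMW} rests holds automatically. Part (iii) shows that, in the presence of a force, such bounds cannot by themselves remove the subsequence from that result. The regularity of the force is sharp on the H\"older scale, because $u^\nu$ converges for every smooth datum when $\curl f\in L^1_tL^\infty_x$ \cite{Yud,Che}. Regarding our flows as independent of a third coordinate gives the same results on $\T^3$.

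The closest rigorous work is that of Albritton, Colombo and Mescolini \cite{ACM}. Near Vishik's forced vortex, they find the size of viscosity-dependent perturbations of the datum at which non-radial solutions appear along subsequences. The cascades of \cite{Choi,HQSZ} give two unforced Euler solutions from one datum, and \cite{HQSZ} reports a manuscript claiming two inviscid limit points. None of these works identifies a limiting law. In the opposite direction, Galeati \cite{Gal} proves well-posedness of the unforced planar Euler equations for Baire-generic $L^2$ data.

A random inviscid limit that is insensitive to the source of randomness is known in physics as spontaneous stochasticity; see \cite{TBM} and the survey \cite{MM}. There one usually adds a noise that vanishes with the viscosity, whereas our ensemble is fixed. Mailybaev and Raibekas \cite{MR} proved spontaneous stochasticity for a lattice model, and our additive recursion across scales is similar in spirit to theirs.

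Several other ingredients have precedents. The activation of a pattern by a change of frame is a controlled version of the Orr mechanism and of hydrodynamic echoes \cite{BM}. Strain generated by vorticity spread over many scales goes back to Bahouri and Chemin \cite{BC}. Tao \cite{Tao} proposed building logical circuits across scales in a fluid.

We do not know how to remove the force, or the constraints defining $\X$. The constraints prevent the smooth flow from sweeping the patterns away from the place where the force acts. Our flows also have no anomalous dissipation. The conjecture of \cite{GRS} for unforced three-dimensional turbulence thus remains open.

\appendix
\section{Uniqueness of the limit for a given $z$}\label{app:uniq}

We prove Proposition~\ref{prop:uniq}. Let $u$ and $u'$ be limits in $\mathcal C$ along two $z$-sequences. By precompactness, it suffices to show that $u=u'$. We compare both with one smooth solution started at time $t_N$, and then let $N\to\infty$. No constant below depends on $N$.

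\emph{Step 1: bounds on the limits.} Fix $r>1$ close to $1$. On $I_n$, the perturbation $w=u-\bar u-U$ and its vorticity satisfy
\begin{equation}\label{eq:lim}
\|w\|_\infty+\|\omega\|_2\preceq\Omega_nR_n,\qquad\|\omega\|_r\le\la_n^{5\delta/4}m_n,\qquad\|\omega\|_\infty\preceq\Omega_n .
\end{equation}
The first two bounds follow from \eqref{eq:pat} and Lemma~\ref{lem:apriori} on letting $\nu\to0$.

For the last, view \eqref{eq:vort} with $\nu=0$ as a transport equation. By the first bound, its source is at most $e^{Cj^2}\Omega_j$ in $L^1(I_j;L^\infty)$. Also $\|\omega(t_j)\|_r\to0$ as $j\to\infty$. Since $u\in L^\infty_tW^{1,4}_x$, solutions in $L^\infty_tL^4_x$ are unique and obey the usual $L^p$ estimates \cite{DL}. This gives the bound, and with it the boundedness of the vorticity for $t>0$. The same estimates hold for $u'$.

\emph{Step 2: the state at time $t_N$.} Denote by $V_n$ and $V_n'$ the functions \eqref{eq:V} along the two sequences, and let $\epsilon_n=\limsup\|V_n-V_n'\|_{L^\infty(Q_n)}$. By Lemma~\ref{lem:digits}, $\epsilon_n\le1$. By the same lemma, the two arguments of $P_{\eta_n+h}*s_n$ in \eqref{eq:rec} lie between the same two integers, at distance at least $1/(2q_n)$ from them. There the slope is at most $\frac12$, by \eqref{eq:plateau}. Since $v_n\to0$ along both sequences,
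\[
\epsilon_{n-1}\le\tfrac12\epsilon_n+C\la_n^{-\delta/2},\qquad\text{and hence}\qquad\epsilon_N\le C\la_N^{-\delta/2}.
\]

Let $\|\cdot\|_*$ be the norm dual to the Lipschitz seminorm. Pass to subsequences along which all parts of $\omega(t_N)$ converge weakly. By \eqref{eq:shift} and \eqref{eq:pat}, the two limits of pattern $N$ differ by $\preceq\la_N^{-\delta/2}m_N/k_N$ in this norm. By Lemma~\ref{lem:drift}, \eqref{eq:pat} and \eqref{eq:par}, the older patterns together have norm $\preceq m_{N+1}/k_N\le\la_N^{-\delta}m_N/k_N$.

Let $\omega^N$ be the mollification, at scale $\la_N^{-4}$, of the limit of pattern $N$ along the first sequence. Fix $\bar p<2$ close to $2$. We obtain
\[
\omega(t_N)=\omega^N+\varpi+\alpha_0,\qquad\|\varpi\|_*\preceq\la_N^{-\delta/2}\frac{m_N}{k_N},\qquad\|\varpi\|_\infty\le1,\qquad\|\alpha_0\|_{\bar p}\preceq\sigma_{N+1},
\]
where $\alpha_0$ is the limit of $\omega_\sharp$. Such a decomposition also holds for $u'$, with the same $\omega^N$. For $p\in(1,r)$ close to $1$, Lemma~\ref{lem:aux} with $d=\la_N^{-4}$ gives
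\begin{equation}\label{eq:Z0}
\|\nabla\Delta^{-1}\varpi\|_p\le\la_N^{-\delta/3}m_N/k_N .
\end{equation}
We choose $\bar p$ after $p$, so that $1/\bar p-1/2\le1/p-1/r$.

\emph{Step 3: a smooth reference solution.} Let $\tilde u=\bar u+U+\tilde w$ be the smooth Euler solution on $[t_N,1]$ with force $F+f$ and $\curl\tilde w(t_N)=\omega^N$. It satisfies \eqref{eq:lim} for $n<N$. Indeed, the proofs of Lemma~\ref{lem:apriori} and Step 1 apply with $\nu=0$ and $\omega_\flat=0$, and with $\omega^N$ in place of pattern $N$.

Put $\mathcal Y=\log(\la_N^C+\|\nabla\curl\tilde u\|_\infty)$. The logarithmic estimate for the Biot--Savart law \cite{MB} gives $\|\nabla\tilde w\|_\infty\preceq\Omega_n\mathcal Y$ on $I_n$. Hence $\mathcal Y'\le\|\nabla\bar u\|_\infty+C+C\mathcal Y$. Since $\int_{t_N}^1\|\nabla\bar u\|_\infty\,dt\le C\log\la_N$, we get $\mathcal Y\le L:=C\log\la_N$. Therefore, on $I_n$,
\[
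\|\nabla\tilde w\|_\infty+\|\omega\|_\infty\le\tilde\Omega_n:=e^{Cn^2}\Omega_nL .
\]

\emph{Step 4: equations for the difference.} Let $v=u-\tilde u$. Then
\[
(\partial_t+\tilde u\cdot\nabla)\curl v=-v\cdot\nabla\Theta-\Div(\omega v).
\]
Write $\tilde\LL$ for $\LL$ with velocity $\tilde u$ and $\nu=0$. Extend $\alpha_0$ to $t\ge t_N$ by $\tilde\LL\alpha_0=0$. By \eqref{eq:hardy}, $\|\alpha_0\|_{\bar p}\le e^{CN^2}\sigma_{N+1}$. Define a vector field $Z$ by
\[
\partial_tZ+\tilde u\cdot\nabla Z-Z\cdot\nabla\tilde u=-\omega v,\qquad Z(t_N)=\nabla\Delta^{-1}\varpi .
\]
Taking the divergence, we find that $\alpha=\curl v-\Div Z-\alpha_0$ satisfies
\[
\tilde\LL\alpha=-(\K\Div Z)\cdot\nabla\Theta,\qquad\alpha(t_N)=0 .
\]

From now on $\|\cdot\|$ is the $L^p$ norm. By the Calder\'on--Zygmund, Sobolev and H\"older inequalities and \eqref{eq:lim}, on $I_n$,
\[
\|\omega v\|\le C\tilde\Omega_n(\|Z\|+R_n\|\alpha\|)+h_n,\qquad h_n=e^{CN^2}\la_n^{5\delta/4}m_n\sigma_{N+1}.
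\]
For $n<N$, \eqref{eq:par} gives $\sigma_{N+1}/\sigma_n\le\la_N^{-\delta}\la_n^{-\delta}$. Hence
\begin{equation}\label{eq:hn}
\theta_nh_n\le\la_N^{-\delta/2}m_n/k_n .
\end{equation}

To remove the stretching by $\bar u$, let $\Gamma=\nabla(\Psi_t^{-1})$. Then
\[
(\partial_t+\tilde u\cdot\nabla)(\Gamma Z)=\big((U+\tilde w)\cdot\nabla\Gamma\big)Z+\Gamma\,\nabla(U+\tilde w)\,Z-\Gamma\omega v .
\]
We use \eqref{eq:base}, \eqref{eq:U}, \eqref{eq:lim}, the inequality $R_nM_n\le\rho_n$, and the fact that $\Gamma=I$ for $|x|\ge\la_n^\delta\rho_n$. They give
\begin{align}
\tfrac d{dt}\|\Gamma Z\|&\le C\big(1+M(t)\tilde\Omega_n\big)\|Z\|+CM(t)\big(\tilde\Omega_nR_n\|\alpha\|+h_n\big),\label{eq:Z1}\\
\tfrac d{dt}\|\alpha\|&\le C\big(1+\||x|\nabla\bar\omega\|_\infty\big)\|\alpha\|+C\big(1+\rho_n^{-1}\||x|\nabla\bar\omega\|_\infty\big)\|Z\| .\label{eq:Z2}
\end{align}
Whenever $\bar u=0$, \eqref{eq:Z1} also holds with $\Gamma$ and $M(t)$ replaced by $I$ and $1$.

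\emph{Step 5: growth over one step.} Let $E_n=\|Z(t_n)\|+R_n\|\alpha(t_n)\|$ and $\Lambda_n=C\exp(CL\la_n^{-a})$.

In the first pulse we use $\|Z\|\le CM_n\|\Gamma Z\|$ and $M_n^2\tau_n'\approx\la_n^{-4a}$. By \eqref{eq:Z1}, \eqref{eq:Z2} and \eqref{eq:base}, the quantity $\|\Gamma Z\|+R_{n+1}\|\alpha\|$ ends up at most
\[
E:=\Lambda_n(E_{n+1}+M_n\tau_n'h_n).
\]
In the exposure $\bar u=0$, so $\|Z\|+R_n\|\alpha\|\le\Lambda_n(M_nE+\tau_nh_n)$. We insert this bound into \eqref{eq:Z1} and \eqref{eq:Z2}, and use $M_n^2\tau_n\Omega_n\ge\la_n^\delta=R_n/R_{n+1}$. At the end of the exposure,
\[
\|\Gamma Z\|+R_n\|\alpha\|\le C\Lambda_nM_n^2\tau_n\tilde\Omega_n\,(E+M_n\tau_nh_n).
\]
The second pulse and the wait each multiply this quantity by at most $\Lambda_n$, after adding $\theta_nh_n$.

Now $M_n^2\tau_n\Omega_n\cdot M_n\tau_n\le\theta_n$. By \eqref{eq:sharp}, the factor $M_n^2\tau_n\Omega_n$ matches the growth of $m_n/k_n$ up to $2/\eta_{n+1}$. Together with \eqref{eq:hn}, this gives
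\[
\frac{E_n}{m_n/k_n}\le e^{CN^2}\Lambda_n^4\Big(\frac{E_{n+1}}{m_{n+1}/k_{n+1}}+\la_N^{-\delta/2}\Big).
\]
Fix $n$ so large that $4CL\sum_{j\ge n}\la_j^{-a}\le\frac\delta6\log\la_N$. This condition does not depend on $N$. Iterating from \eqref{eq:Z0}, we obtain
\[
E_n\le e^{CN^3}\la_N^{-\delta/6}\longrightarrow0\qquad\text{as }N\to\infty .
\]
Also $\alpha_0\to0$. Thus $\tilde u(t_n)\to u(t_n)$ in $L^p$, and in the same way $\tilde u(t_n)\to u'(t_n)$. So $u(t_n)=u'(t_n)$ for all large $n$, and Yudovich's theorem gives $u=u'$. \qed

\section{Auxiliary lemmata}

The estimates below are classical; compare \cite{MP,MB}.

\begin{lemma}\label{lem:BS}
Let $\omega$ be supported in the unit ball with $|\omega|\le\Omega$, let $0<d\le1$, and put $d_*=d\log(2+1/d)$.
\begin{enumerate}
\item[(a)] $\|\K_0\omega\|_\infty\le C(\Omega\|\omega\|_1)^{1/2}$, and similarly for $\K$ on the torus.
\item[(b)] If $\omega$ is supported in a strip of width $d$, then $\|\K_0\omega\|_\infty\le C\Omega d_*$.
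\item[(c)] If $\omega=\partial_i\psi$, with $\psi$ supported in the unit ball and $|\psi|\le\Omega d$, then $\|\K_0\omega\|_\infty\le C\Omega d_*$.
\item[(d)] If $T$ preserves area, $|Ty-y|\le d$ on $\operatorname{supp}\omega$, and $|x-x'|\le d$, then $|\K_0(T_\#\omega)(x')-\K_0\omega(x)|\le C\Omega d_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), split the kernel at radius $(\|\omega\|_1/\Omega)^{1/2}$. In the other cases split it at radius $4d$. The near part is $O(\Omega d)$, where in (d) we use that $T$ preserves area. The far part is $O(\Omega d_*)$. This follows in (b) by integrating $1/|x|$ along the strip, in (c) by integration by parts, and in (d) by the mean value theorem.
\end{proof}

\begin{lemma}\label{lem:aux}
Let $1<p<2$ and $0<d\le1$, and let $\alpha$ have zero mean on $\T^2$. Then
\begin{gather*}
\big\||x|^{-1}\K\alpha\big\|_p\le C\|\alpha\|_p,\qquad\big\||x|^{-1}\K\alpha\big\|_{L^p(|x|\ge d)}\le Cd^{2/p-2}\|\alpha\|_1,\\
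\|\nabla\Delta^{-1}\alpha\|_p\le Cd^{2/p-2}\|\alpha\|_*+Cd\|\alpha\|_\infty .
\end{gather*}
If $(\partial_t+u\cdot\nabla-\nu\Delta)\alpha=0$ with $\Div u=0$, then $\|\alpha(t)\|_2\le C(\nu t)^{-1/2}\|\alpha(0)\|_1$, with $C$ independent of $u$.
\end{lemma}
\begin{proof}
The first bound is Hardy's inequality in $W^{1,p}$ combined with the Calder\'on--Zygmund estimate. For the second, sum the bound $\|\K\alpha\|_{L^p(|x|\le r)}\le Cr^{2/p-1}\|\alpha\|_1$ over dyadic $r\ge d$. For the third, split the kernel at radius $d$. The near part has $L^1$ norm $O(d)$, and the gradient of the far part has $L^p$ norm $O(d^{2/p-2})$. The last bound is Nash's \cite{Nash}; the drift drops out of the energy identity on which it rests.
\end{proof}

\end{document}
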